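# Sterile neutrino portal to Dark Matter in a stable vacuum: ceilings on annihilation and self-interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Majorana Dark Matter and sterile neutrinos that take their masses from the breaking of a global $U(1)_{B-L}$. Existing predictions for this model rest on tree-level cross sections, and the force mediated by a light dark scalar $\rho$ was left as an open problem. We solve that problem analytically under one condition: the potential has no deeper point at field values up to ten times the breaking scale. For Yukawa couplings up to one, there are then no Dark Matter bound states, and the Sommerfeld factor lies between 1 and 1.93 at every velocity. For a thermal relic with negligible Higgs mixing, the present cross section for producing sterile neutrinos is at most $1.2$ times the thermal value plus $0.27\,v^2/m_\chi^2$. This holds for every $\rho$ mass, including the resonance. Self-interactions obey the coupling-independent bound $\sigma/m_\chi<6.4\times10^{-3}\,({\rm GeV}/m_\chi)^3\ {\rm cm^2/g}$, and we find the optimal constant at weak coupling. We also treat Higgs mixing, and give a weaker bound for long-lived false vacua.

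## 1 Introduction

Neutrino masses and Dark Matter both call for new neutral particles, and it is economical to give those particles their masses in the same way. In the Majoron model, a scalar that breaks $U(1)_{B-L}$ can do this for the sterile neutrinos $N$ and for a stable fermion $\chi$. The spectrum then also contains a CP-even scalar $\rho$ and a Goldstone boson, the Majoron $\eta$.

Escudero, Rius and Sanz [1] explored this scenario, building on the model without sterile neutrinos of Ref. [2]. They scanned $m_\chi$ from 1 GeV to 2 TeV and $m_\rho$ down to 0.1 GeV, and found indirect detection signals from $\chi\chi\to NN$ near the existing limits. Their cross sections were computed at tree level. They pointed out that $\rho$ exchange could enhance both annihilation and self-scattering, and left this for later work. The issue matters, because a light scalar can raise an annihilation rate by orders of magnitude [3].

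Later studies have not settled it. The gamma-ray spectra of annihilation into sterile neutrinos were computed in Ref. [4]. The model was revisited in Ref. [5], with a mediator heavier than the Dark Matter. Majoron exchange was estimated in Ref. [6] and was at one time thought to give large enhancements [7]. Agrawal, Parikh and Reece [8] then showed that weakly coupled pseudoscalars give none, whereas light scalars generally do.

In this paper we use the fact that $m_\rho$ is not a free parameter. The coupling that makes $\rho$ exchange strong also destabilizes the potential through a Dark Matter loop. A long-range force needs $m_\rho\lesssim\lambda_\chi^2m_\chi/4\pi$, while stability needs $m_\rho\gtrsim\lambda_\chi m_\chi/2\pi$. At perturbative coupling these are incompatible. We turn this observation into explicit bounds that hold to all orders in the exchange potential.

The instability itself is classic [9, 10]. It has been discussed for heavy fermions and Higgs-bound bags [11], and for singlet fermion Dark Matter [12]. The closest application we know to self-interacting Dark Matter is Ref. [13], where the mediator is a vector, there is no dark Yukawa coupling, and the dark Higgs mass is limited by a gauge loop. Our potential-theory estimates are of the Jost–Pais and Bargmann type [14]. General limits on resonant annihilation appear in Ref. [15]. To our knowledge, the ceilings derived here are new.

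Section 2 fixes the model and our assumptions, and Sec. 3 gives the limit on $m_\rho$. Its consequences are derived in Sec. 4 and collected in Sec. 5. We close in Sec. 6.

## 2 The dark sector and its physical states

The Standard Model is extended by a complex scalar $\phi$, a fermion $\chi_R$ that is odd under a $Z_2$, and up to three right-handed neutrinos $N_{Ra}$:

$$
\begin{aligned}
{\cal L}\supset{}&\mu_H^2H^\dagger H-\lambda_H(H^\dagger H)^2+\mu_\phi^2\phi^\dagger\phi-\lambda_\phi(\phi^\dagger\phi)^2-\lambda_{H\phi}H^\dagger H\,\phi^\dagger\phi\\
&-\Big[\frac{\phi}{\sqrt2}\Big(\lambda_\chi\overline\chi_R\chi_R^c+\sum_a\lambda_a\overline N_{Ra}N^c_{Ra}\Big)+Y_{\alpha a}\overline L^\alpha\tilde HN_{Ra}+{\rm h.c.}\Big].
\end{aligned}\tag{2.1}
$$

With $\langle\phi\rangle=v_\phi/\sqrt2$, the dark fermions $f=\chi,N_a$ have masses $m_f=\lambda_fv_\phi$. The seesaw couplings $Y$ are too small to matter below. The CP-even scalars mix by an angle $\theta$, and the curvature of the potential in the $\phi$ direction is

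$$
M^2=m_\rho^2\cos^2\theta+m_h^2\sin^2\theta .\tag{2.2}
$$

We write $\alpha=\lambda_\chi^2/4\pi$, $r_\rho=m_\rho/m_\chi$ and $r_a=m_{N_a}/m_\chi$. The relative velocity of two Dark Matter particles is $v$.

At $\theta=0$ the s-wave annihilation cross sections and the $\rho$ widths are [1, 2]

$$
\sigma_{\rho\eta}v=\frac{\lambda_\chi^4}{16\pi m_\chi^2}\Big(1-\frac{r_\rho^2}{4}\Big)^3,\qquad
\sigma_{NN}v=\frac{\lambda_\chi^4}{64\pi m_\chi^2}\sum_ar_a^2\sqrt{1-r_a^2},\tag{2.3}
$$

$$
\Gamma_{\eta\eta}=\frac{m_\rho^3}{32\pi v_\phi^2},\qquad
\Gamma_{ff}=\frac{\lambda_f^2m_\rho}{16\pi}\Big(1-\frac{4m_f^2}{m_\rho^2}\Big)^{3/2}.\tag{2.4}
$$

Closed channels are omitted from all sums. We will twice need the elementary bound

$$
y\equiv\frac12\sum_a\xi_a^2(1-\xi_a^2)^{3/2}\le\frac32\cdot\frac25\Big(\frac35\Big)^{3/2}<0.279 ,\tag{2.5}
$$

valid for any $0\le\xi_a\le1$.

**Assumptions.**

1. *Perturbativity.* The Yukawa couplings satisfy $\lambda_f\le1$.
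2. *Stability.* No field configuration with $\sqrt2|\phi|\le10\,v_\phi$ has a lower effective potential than our vacuum. This is much weaker than stability up to the Planck scale.
3. *Standard freeze-out.* The dark sector shares the temperature of the plasma, and $\chi$ is all of the Dark Matter. This is needed for the annihilation rates, but not for the bounds on bound states or self-scattering at $\theta=0$.

**Accuracy.** We compute the effective potential at one loop. The two-body potential is taken at leading non-relativistic order and iterated to all orders. Short-distance loop corrections to vertices are dropped, as is usual for Sommerfeld factors. The numerical constants below refer to this approximation.

## 3 A lower limit on the dark scalar mass

Fix $H$ at its vacuum value and let $t=2\phi^\dagger\phi/v_\phi^2$. A Majorana fermion of field-dependent mass $m$ contributes $-m^4[\ln(m^2/\mu^2)-3/2]/32\pi^2$ to the potential [9]. Since $m^2=m_f^2\,t$, we have

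$$
V(t)=A_0+A_1t+A_2t^2-Bv_\phi^4\,t^2\ln t,\qquad B=\frac{1}{32\pi^2}\sum_f\lambda_f^4 .\tag{3.1}
$$

Scalar loops can be neglected when $M^2$ is at or below the bound we are about to derive. In that regime $\lambda_\phi$ is itself of one-loop size, and positivity of the mass matrix gives $\lambda_{H\phi}^2\lesssim4\lambda_H\lambda_\phi$. Loops proportional to $\lambda_\phi^2$ or $\lambda_{H\phi}^2$ are therefore suppressed, relative to Eq. (3.1), by $\lambda_\phi/16\pi^2$ or $\lambda_H/16\pi^2$. Two-loop fermion terms, and the difference between curvature and pole masses, are of relative order $\lambda_f^2\ln t/16\pi^2$.

The conditions $V'(1)=0$ and $V''(1)=M^2v_\phi^2/4$ fix $A_1$ and $A_2$. The result is

$$
V(t)-V(1)=\frac{v_\phi^2}{8}(t-1)^2\left[M^2-8Bv_\phi^2F(t)\right],\tag{3.2}
$$

$$
F(t)=\frac{t^2\ln t-(t-1)}{(t-1)^2}-\frac32=2\int_0^1du\,(1-u)\ln\big[1+u(t-1)\big].\tag{3.3}
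$$

The integral is Taylor's remainder for $t^2\ln t$, and it shows that $F$ is increasing. Hence $V(t)\ge V(1)$ throughout $0\le t\le t_{\max}$ if and only if

$$
M^2\ge\frac{F(t_{\max})}{4\pi^2v_\phi^2}\sum_fm_f^4 .\tag{3.4}
$$

From now on $F$ stands for $F(100)\simeq3.19$, as set by assumption 2. Keeping only the Dark Matter term in the sum gives

$$
M\ge m_*\equiv\frac{\sqrt F}{2\pi}\lambda_\chi m_\chi\simeq0.284\,\lambda_\chi m_\chi .\tag{3.5}
$$

The sterile neutrinos can only strengthen this limit.

## 4 Phenomenology

The table lists the effects that could invalidate a tree-level analysis, and what controls each of them.

| Effect | Controlled by | Section |
|---|---|---|
| Bound states, Sommerfeld enhancement | $m_\rho\ge m_*$ | 4.1, 4.2 |
| Resonance at $m_\rho\simeq2m_\chi$ | the width $\rho\to\eta\eta$ | 4.3 |
| Self-scattering | both of the above | 4.4 |
| Mixing of $h$ and $\rho$ | direct detection | 4.5 |
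| A deeper vacuum nearby | vacuum lifetime | 4.6 |

As in the relic density analysis of Ref. [1], we set $\theta=0$, so that $M=m_\rho$. Mixing is restored in Sec. 4.5.

### 4.1 Long-range forces and bound states

Exchange of $\rho$ and $\eta$ gives the two-body potential

$$
V({\bf r})=-\alpha\frac{e^{-m_\rho r}}{r}+\frac{\alpha}{4m_\chi^2}(\boldsymbol\sigma_1\!\cdot\!\nabla)(\boldsymbol\sigma_2\!\cdot\!\nabla)\int_0^{m_\chi}d\mu\,e^{-\mu r}.\tag{4.1}
$$

The integral equals $(1-e^{-m_\chi r})/r$. It smooths the Majoron force at the Compton wavelength, where the non-relativistic theory is matched [8]. Changing this scale by a factor of order one alters only the $O(\alpha)$ terms below.

The Hessian of $e^{-\mu r}$ has eigenvalues $\mu^2e^{-\mu r}$ and, twice, $-\mu e^{-\mu r}/r$. The norm of $V$ as a spin matrix therefore obeys

$$
m_\chi\|V({\bf r})\|\le W(r)\equiv\alpha m_\chi\frac{e^{-m_\rho r}}{r}+\frac{\alpha}{4m_\chi}\int_0^{m_\chi}d\mu\Big(\mu^2+\frac{2\mu}{r}\Big)e^{-\mu r}.\tag{4.2}
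$$

Equation (3.5) bounds the Born scattering length and the strength of the Yukawa term:

$$
a\equiv\frac{\alpha m_\chi}{m_\rho^2}\le\frac{\pi}{Fm_\chi},\qquad
K_\rho\equiv\frac{\alpha m_\chi}{m_\rho}\le\frac{\lambda_\chi}{2\sqrt F}\simeq0.28\,\lambda_\chi .\tag{4.3}
$$

The coupling has cancelled in the first inequality, so $a$ cannot exceed the Compton wavelength. We need two moments of $W$:

$$
K\equiv\int_0^\infty rW\,dr=K_\rho+\frac{3\alpha}{4},\qquad
J\equiv\int_0^\infty r^{3/2}W\,dr=\frac{\sqrt\pi}{2}\Big(\sqrt{aK_\rho}+\frac{7\alpha}{4\sqrt{m_\chi}}\Big).\tag{4.4}
$$

For $\lambda_\chi\le1$ these satisfy $K<0.34$ and $J^2<0.347/m_\chi$.

The reduced mass is $m_\chi/2$, so the scattering wave function solves

$$
\psi({\bf r})=\psi_0({\bf r})-m_\chi\int d^3r'\,\frac{e^{ik|{\bf r}-{\bf r}'|}}{4\pi|{\bf r}-{\bf r}'|}V({\bf r}')\psi({\bf r}'),\tag{4.5}
$$

where $\psi_0$ is a plane wave times a unit spinor. Angular integration gives

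$$
h(r)\equiv\int\frac{d^3r'\,W(r')}{4\pi|{\bf r}-{\bf r}'|}=\int_0^\infty dr'\,\frac{r'^2W(r')}{\max(r,r')}\le K .
$$

The integral operator in Eq. (4.5) thus has norm at most $K<1$ on bounded functions, whenever ${\rm Im}\,k\ge0$.

A bound state would be a non-zero bounded solution with $\psi_0=0$ and imaginary $k$. There is none, in any spin or angular momentum channel, and there is no zero-energy resonance either. For real $k$ the Born series converges, with

$$
|\psi({\bf r})|\le\frac{1}{1-K},\qquad|\psi({\bf r})-\psi_0({\bf r})|\le\frac{h(r)}{1-K}.\tag{4.6}
$$

The scattering amplitude is $f=-(m_\chi/4\pi)\int d^3r\,e^{-i{\bf k}'\cdot{\bf r}}V\psi$. Using $\max(r,r')\ge\sqrt{rr'}$, we find at every energy and angle

$$
\|f-f_{\rm Born}\|\le\frac{1}{1-K}\int_0^\infty r^2W(r)h(r)\,dr\le\frac{J^2}{1-K}.\tag{4.7}
$$

### 4.2 Relic abundance and Sommerfeld enhancement

Two identical Majorana fermions in an s-wave form a spin singlet. On that state $(\boldsymbol\sigma_1\cdot{\bf q})(\boldsymbol\sigma_2\cdot{\bf q})/q^2=-1$, so Majoron exchange is a contact term and belongs to the short-distance amplitude. Only the Yukawa potential enters the Sommerfeld factor $S=|\psi(0)|^2$. Equation (4.6) then bounds $S$ from above, with $K_\rho$ in place of $K$.

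For a lower bound, write the radial equation as $u''+(k^2+U)u=0$, where $U=\alpha m_\chi e^{-m_\rho r}/r$. Normalize $u\to\sin(kr+\delta)/k$ at infinity, so that $S=u'(0)^2$. The function

$$
E(r)=u'^2+(k^2+U)u^2
$$

has $E'=U'u^2\le0$, with $E(0)=S$ and $E(\infty)=1$. Hence, at all velocities,

$$
1\le S(v)\le\frac{1}{(1-K_\rho)^2}<1.93 .\tag{4.8}
$$

Let $\sigma_0=\sigma_{\rho\eta}v+\sigma_{NN}v$. Let $\langle\sigma v\rangle_{\rm th}$ be the constant cross section that gives the observed abundance, about $2.2\times10^{-26}\,{\rm cm^3/s}$ above 10 GeV [16]. Since $S\ge1$ and higher partial waves only add to the rate, the cross section during freeze-out is at least $\sigma_0$. The abundance decreases as the rate increases, so

$$
\sigma_0\le\langle\sigma v\rangle_{\rm th},\tag{4.9}
$$

up to the usual $O(T_f/m_\chi)$ corrections at the freeze-out temperature $T_f$. The total s-wave cross section today is therefore below $1.93\,\langle\sigma v\rangle_{\rm th}$.

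### 4.3 Constraints on indirect signals

At $\theta=0$, photons and neutrinos come from the decays of $N$. We bound the cross section for producing an $N$ pair. The partly invisible decay $N\to\nu\eta$ can only reduce the resulting gamma-ray signal.

**s-wave.** Besides $\chi\chi\to NN$, there is $\chi\chi\to\rho\eta$ followed by $\rho\to NN$. The $\rho\eta$ channel was treated as invisible in Ref. [1]. However, $\sum_a\Gamma_{N_aN_a}/\Gamma_{\eta\eta}$ is the quantity $y$ of Eq. (2.5) with $\xi_a=2m_{N_a}/m_\rho$, so up to 22% of these events contain an $N$ pair.

When $\rho\eta$ is open, the fraction of s-wave annihilations that produce an $N$ pair is

$$
w=1-\frac{1}{(1+R)(1+y)},\qquad R=\frac{\sigma_{NN}}{\sigma_{\rho\eta}}=\frac{16\sum_ar_a^2\sqrt{1-r_a^2}}{(4-r_\rho^2)^3}.\tag{4.10}
$$

There are two cases.

- If $r_\rho\le1$, we use $r_a^2\sqrt{1-r_a^2}\le2/(3\sqrt3)$ to get $R<0.685$. Then $w<0.537$, and Eq. (4.8) gives $wS<1.04$.
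- If $r_\rho\ge1$, then $K_\rho\le\alpha\le1/4\pi$. Thus $wS\le S<1.19$.

In both cases Eq. (4.9) gives $wS\sigma_0<1.2\,\langle\sigma v\rangle_{\rm th}$.

**p-wave.** These terms carry a factor $v^2$ and matter today only near the pole of $\chi\chi\to\rho^*\to NN$. There $m_\rho\simeq2m_\chi$, so the Yukawa force is short-ranged. For a fermion pair in the final state, $s$-channel $\rho$ exchange gives

$$
\sigma_{ff}\,v=\frac{\lambda_\chi^2v^2}{4}\,\frac{P_f}{(s-m_\rho^2)^2+P^2},\qquad
P_f=\frac{\lambda_f^2s}{16\pi}\Big(1-\frac{4m_f^2}{s}\Big)^{3/2}.\tag{4.11}
$$

Here $P$ is the absorptive part of the $\rho$ self-energy. It includes the $P_f$ and the Majoron term $P_\eta=m_\rho^4/32\pi v_\phi^2$.

Set $\epsilon=\lambda_\chi^2/8\pi$ and $z=m_\rho^2/s$. Since $s\ge4m_\chi^2$, we have $P_\eta\ge\epsilon z^2s$. At $s\simeq4m_\chi^2$ we also have $\sum_aP_{N_a}=\epsilon ys$, where $y$ now has $\xi_a=r_a$. The denominator of Eq. (4.11) is thus at least $\epsilon^2s^2D$, with

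$$
D=\frac{(1-z)^2}{\epsilon^2}+(z^2+y)^2 .
$$

The Cauchy–Schwarz inequality gives

$$
1+y\le2(1-z)+(z^2+y)\le\sqrt{1+4\epsilon^2}\,\sqrt D .
$$

Therefore, for every $m_\rho$,

$$
\sigma^{(p)}_{NN}\,v\le\frac{\pi v^2}{2m_\chi^2}\,(1+4\epsilon^2)\frac{y}{(1+y)^2}<0.27\,\frac{v^2}{m_\chi^2}.\tag{4.12}
$$

Making the couplings small does not help. The decay into Majorons scales with $\lambda_\chi^2$ in the same way as the entrance channel.

### 4.4 Self-interacting Dark Matter

For identical fermions the amplitude is ${\cal A}=f({\bf k}',{\bf k})-\Pi f(-{\bf k}',{\bf k})$, where $\Pi$ exchanges the spins. The $s$-channel diagrams must be added to this. The unpolarized cross section is

$$
\sigma=\frac12\int d\Omega\,\|{\cal A}\|_2^2,\qquad\|{\cal A}\|_2^2=\frac14{\rm Tr}\,{\cal A}^\dagger{\cal A},
$$

and $\|\cdot\|_2$ is at most the operator norm. We bound each contribution in turn.

1. *Born $\rho$ exchange.* The direct and exchange amplitudes are numbers $f_1,f_2\in[0,a]$. Since ${\rm Tr}\,\Pi=2$, their squared norm is $f_1^2+f_2^2-f_1f_2\le a^2$.
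2. *Born Majoron exchange.* The direct and exchange terms each have norm at most $\alpha/4m_\chi$.
3. *All higher Born terms.* By Eq. (4.7) they contribute at most $2J^2/(1-K)$.
4. *The $s$-channel Majoron.* Its spin-averaged squared matrix element is $\lambda_\chi^4$, which corresponds to a norm $\alpha/4m_\chi$. By Eq. (4.6), distortion of the two wave functions multiplies this by at most $(1-K)^{-2}$.
5. *The $s$-channel $\rho$.* We repeat the steps leading to Eq. (4.12) with $P_\chi=\epsilon s\,v^3/16$ in the numerator. This gives $\sigma\le\pi v^4(1+4\epsilon^2)/32m_\chi^2$, even on the pole, which is negligible in any halo.

The last item shows that resonant self-scattering, as proposed in Ref. [17], cannot operate in this model. Adding the first four gives

$$
\sigma\le2\pi\left[a+\frac{\alpha}{2m_\chi}+\frac{2J^2}{1-K}+\frac{\alpha}{4m_\chi(1-K)^2}\right]^2<\frac{29}{m_\chi^2}.\tag{4.13}
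$$

In units of $1/m_\chi$, the four terms in the bracket are at most $0.986$, $0.040$, $1.052$ and $0.046$. The transfer and viscosity cross sections, with weights $1-|\cos\vartheta|$ and $\sin^2\vartheta$, obey the same bound.

At weak coupling only the first term survives:

$$
\sigma\le\frac{2\pi^3}{F^2m_\chi^2}\,\big[1+O(\lambda_\chi)\big].\tag{4.14}
$$

This constant is optimal. Take $\lambda_{H\phi}=0$, $m_{N_a}\ll m_\chi$ and $m_\rho\to m_*$ from above. Assumption 2 then holds, because Eq. (3.4) is also sufficient, and $\sigma\to2\pi a^2$ for $v\ll m_\rho/m_\chi$.

### 4.5 Direct detection and Higgs mixing

For $\theta\neq0$, stability constrains $M$ rather than $m_\rho$. One might try to keep $\rho$ light and satisfy Eq. (3.5) through the term $m_h^2\sin^2\theta$. Direct detection closes this option.

The inverse of the CP-even mass matrix has diagonal entries $G$ and $G_h$, and off-diagonal entry $\pm\Delta$:

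$$
G=\frac{\cos^2\theta}{m_\rho^2}+\frac{\sin^2\theta}{m_h^2},\qquad
G_h=\frac{\sin^2\theta}{m_\rho^2}+\frac{\cos^2\theta}{m_h^2},\qquad
\Delta=\frac{\sin2\theta}{2}\Big(\frac1{m_\rho^2}-\frac1{m_h^2}\Big).
$$

Inverting it gives $G=M^{-2}+\Delta^2/G_h$. Since $M\ge m_*$ and $G_h\ge\cos^2\theta/m_h^2$,

$$
G\le\frac{1+\tau}{m_*^2},\qquad\tau\equiv\frac{\Delta^2m_h^2m_*^2}{\cos^2\theta}.\tag{4.15}
$$

The scalar force is now a sum of two Yukawa terms, with weights $\cos^2\theta$ and $\sin^2\theta$, and $a=\alpha m_\chi G$. By concavity, the weighted means of $m_i^{-1}$ and $m_i^{-3/2}$ are at most $G^{1/2}$ and $G^{3/4}$. The bounds of Secs. 4.1 and 4.2, and those on the exchange force in Sec. 4.4, therefore hold with $F\to F/(1+\tau)$.

The same $\Delta$ fixes the cross section on protons [1, 2]:

$$
\sigma_{\chi p}=\frac{C^2\lambda_\chi^2\Delta^2\,m_p^4m_\chi^2}{\pi v_H^2(m_\chi+m_p)^2},\qquad C\simeq0.27 .
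$$

The coupling again cancels, and

$$
\tau=\frac{Fm_h^2v_H^2(m_\chi+m_p)^2\sigma_{\chi p}}{4\pi C^2m_p^4\cos^2\theta}
\simeq\frac{1}{\cos^2\theta}\,\frac{\sigma_{\chi p}}{9\times10^{-38}\,{\rm cm^2}}\Big(\frac{m_\chi+m_p}{\rm GeV}\Big)^2.\tag{4.16}
$$

Higgs data require $\cos^2\theta$ to be close to one. Between 10 GeV and 2 TeV, LZ gives $\sigma_{\chi p}\lesssim10^{-46}\,{\rm cm^2}$ [18], so $\tau\lesssim5\times10^{-3}$. At 2 GeV, the limit $2\times10^{-40}\,{\rm cm^2}$ quoted in Ref. [19] gives $\tau\lesssim0.02$.

**A very light $\rho$.** If $m_\rho$ is below the momentum transfer $q$, experiments instead bound

$$
\tau_q=\tau\,\frac{m_\rho^4}{(m_\rho^2+q^2)^2}\simeq\frac{m_h^2m_*^2\sin^2\theta}{(m_\rho^2+q^2)^2}.
$$

Suppose $m_\rho<m_*$. Stability requires $m_*^2-m_\rho^2\le m_h^2\sin^2\theta$, and hence

$$
1-\frac{m_\rho^2}{m_*^2}\le\tau_q\Big(1+\frac{q^2}{m_*^2}\Big)^2.\tag{4.17}
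$$

In the halo $q\lesssim5\times10^{-3}m_\chi$. For a thermal relic with light $\rho$, Eq. (2.3) gives $\lambda_\chi\simeq0.018\,(m_\chi/{\rm GeV})^{1/2}$, so $q^2/m_*^2\lesssim{\rm GeV}/m_\chi$. Between 2 GeV and 2 TeV, mixing can thus lower the floor on $m_\rho$ by a few percent at most.

### 4.6 Metastable vacua

If assumption 2 fails, our vacuum may still be long-lived. Its lifetime gives a weaker limit.

Take $\theta=0$ and write $\sqrt2|\phi|=v_\phi+x$. Differentiating Eq. (3.1) with respect to $x$, we find

$$
V_{xxx}(0)=\frac{3m_\rho^2}{v_\phi}-16Bv_\phi\equiv-2g,\qquad
V_{xxxx}(x)=\frac{3m_\rho^2}{v_\phi^2}-64B-48B\ln\Big(1+\frac{x}{v_\phi}\Big).
$$

Suppose that $m_\rho<0.03\,\lambda_\chi^3m_\chi$. Then $V_{xxxx}<0$ for $x\ge0$, so

$$
V(x)-V(0)\le\tfrac12m_\rho^2x^2-\tfrac13gx^3 .
$$

The bounce action $S_E$ is the infimum of ${\cal T}^2/4|{\cal U}|$ over profiles with ${\cal U}<0$, where ${\cal T}$ and ${\cal U}$ are the Euclidean kinetic and potential integrals [20]. For the trial profile $x=Ae^{-r^2/L^2}$,

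$$
{\cal T}=\frac{\pi^2A^2L^2}{2},\qquad{\cal U}\le\pi^2L^4\Big(\frac{m_\rho^2A^2}{8}-\frac{gA^3}{27}\Big).
$$

Choosing $A=27m_\rho^2/4g$ gives

$$
S_E\le\frac{729\pi^2}{32}\,\frac{m_\rho^2}{g^2}.\tag{4.18}
$$

This profile has size of order $1/m_\rho\gg1/m_\chi$, which justifies using the effective potential.

Our supposition implies $g>0.0239\,\lambda_\chi^3m_\chi$, and so $S_E<355$. Survival until today needs $S_E\gtrsim4\ln(m_\rho/H_0)$, which exceeds 360 for $m_\rho>2$ MeV. In that mass range, any surviving vacuum therefore has

$$
m_\rho\gtrsim0.03\,\lambda_\chi^3m_\chi .\tag{4.19}
$$

The Yukawa binding energy is at most $\alpha^2m_\chi/4$, which is then below $0.06\,\lambda_\chi m_\rho$. Even in a false vacuum, binding cannot supply the energy to emit an on-shell $\rho$.

The other ceilings do need assumption 2. As an illustration, take $m_\chi=10$ GeV, $\lambda_\chi=0.055$ and $m_\rho=5$ MeV. The Born estimate at low velocity is $\sigma/m_\chi\sim1\ {\rm cm^2/g}$. The potential is nearly cubic over the bounce, so $S_E\simeq2\times10^2\,m_\rho^2/g^2$ [21], which is of order $10^6$.

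## 5 Results

We now collect the bounds for a stable vacuum with $\lambda_f\le1$.

**Indirect detection.** For a thermal relic at $\theta=0$, with any $m_\rho$ and any sterile neutrino masses, the cross section for producing an $N$ pair today obeys

$$
\boxed{\ \langle\sigma v\rangle_{N}\le1.2\,\langle\sigma v\rangle_{\rm th}+3.2\times10^{-28}\,\frac{\rm cm^3}{\rm s}\;\frac{\langle v^2\rangle}{10^{-6}}\Big(\frac{100\ {\rm GeV}}{m_\chi}\Big)^2\ }\tag{5.1}
$$

Reference [1] found rates up to about the thermal value in a tree-level scan. Equation (5.1) shows that Sommerfeld enhancement, bound states and the $\rho$ resonance cannot substantially raise that maximum for $m_\chi>m_W$, which is where that work expects gamma rays. The first term cannot be lowered much, since the present rate is close to $\langle\sigma v\rangle_{\rm th}$ whenever $\chi\chi\to NN$ dominates freeze-out.

**Self-interactions.** At $\theta=0$, for all halo velocities and any production mechanism,

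$$
\boxed{\ \frac{\sigma}{m_\chi}<6.4\times10^{-3}\ \frac{\rm cm^2}{\rm g}\,\Big(\frac{\rm GeV}{m_\chi}\Big)^3\ }\tag{5.2}
$$

Reaching $0.1\ {\rm cm^2/g}$ requires $m_\chi\lesssim0.4$ GeV, or $m_\chi\lesssim0.24$ GeV at weak coupling. Self-interactions of astrophysical size are therefore excluded over the whole mass range of Ref. [1].

**Range of stability.** The bounds depend only mildly on how far in field space stability is imposed:

| Stable up to | $F$ | $m_*/(\lambda_\chi m_\chi)$ | Maximal $K_\rho/\lambda_\chi$ | Maximal $\sigma/m_\chi$ at 1 GeV, weak coupling |
|---|---|---|---|---|
| $2v_\phi$ | 0.63 | 0.126 | 0.63 | $3.4\times10^{-2}\ {\rm cm^2/g}$ |
| $10v_\phi$ | 3.19 | 0.284 | 0.28 | $1.3\times10^{-3}\ {\rm cm^2/g}$ |
| $100v_\phi$ | 7.71 | 0.442 | 0.18 | $2.3\times10^{-4}\ {\rm cm^2/g}$ |

Even the first row has $K<1$, and so admits no bound states.

**The dark scalar mass.** With the thermal coupling estimated from the $\rho\eta$ channel, Eq. (3.5) becomes

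$$
m_\rho\gtrsim5\ {\rm GeV}\,\Big(\frac{m_\chi}{100\ {\rm GeV}}\Big)^{3/2}.
$$

This removes the dark radiation window at $m_\rho\simeq0.5$–$1$ GeV and $m_\chi\gtrsim100$ GeV discussed in Refs. [1, 2].

## 6 Conclusions and outlook

We have bounded the long-range and resonant dynamics of Dark Matter in the global $U(1)_{B-L}$ portal. Vacuum stability keeps the Born scattering length below the Compton wavelength, and the decay into Majorons limits the height of the $\rho$ resonance. Together they give ceilings on the indirect signal and on self-scattering, and answer the question about scalar exchange raised in Ref. [1]. Within the minimal model with negligible mixing, an observation well above either ceiling would imply that we live in a false vacuum or, for the annihilation rate, that freeze-out was non-standard.

The argument needs the whole Dark Matter mass to come from $\phi$, and the tree-level potential to depend only on $\phi^\dagger\phi$. It does not cover bare fermion masses, stabilizing higher-dimensional operators, or independent cubic couplings such as those of Ref. [22].

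New bosons can also change the result. If $U(1)_{B-L}$ is gauged, the sum in Eq. (3.4) becomes $\sum_fm_f^4-\tfrac32m_{Z'}^4$. A $\rho$ far below $m_*$ then requires $m_{Z'}\gtrsim0.9\,m_\chi$.

We have bounded rates and have not computed photon spectra. The cascade $\chi\chi\to\rho\eta\to NN\eta$ should be included in future gamma-ray analyses. It would also be interesting to know whether a thermal history can leave the Universe in the shallow false vacua of Sec. 4.6.
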